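# Étale cohomology as the Frobenius-fixed part of rigid cohomology: a direct proof

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Frobenius on a closed tube
2. Comparison of étale and rigid cohomology
3. Comparison with syntomic cohomology

**Abstract**

Let $\mathcal F$ be a lisse $p$-adic sheaf on a variety over an algebraically closed field of characteristic $p$, whose $F$-isocrystal comes from an overconvergent $F$-isocrystal $E$. We give a direct proof of Etesse's theorem that the compactly supported étale cohomology of $\mathcal F$ is the Frobenius-fixed part of the compactly supported rigid cohomology of $E$. The proof uses no syntomic or crystalline cohomology, no alteration, no monodromy theorem and no finiteness theorem for rigid cohomology. We also show that the accompanying syntomic formula for rigid cohomology is false as stated, and we prove it with a corrected support condition.

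Key words: unit-root $F$-isocrystals, rigid cohomology, Robba rings, Artin–Schreier theory, syntomic cohomology.

## Introduction

Let $X$ be a separated scheme of finite type over a perfect field $k$, with $\mathcal F$ and $E$ as above. The main theorem of [Et 1] is its theorem (3.3.13), which makes two assertions.

**(1)** There is an isomorphism
$$R\Gamma_{\mathrm{rig},c}(X/K,E)\simeq R\varprojlim_m\Big[\big(R\varprojlim_n R\Gamma_{\mathrm{synt},c}(X,E_n^{m\text{-cris}})\big)\otimes\mathbb Q\Big].$$

**(2)** For $k$ algebraically closed there are exact sequences
$$0\to H^i_{\text{ét},c}(X,\mathcal F_{\mathbb Q})\to H^i_{\mathrm{rig},c}(X/K,E)\xrightarrow{1-\phi}H^i_{\mathrm{rig},c}(X/K,E)\to0 .$$

The argument of [Et 1] reduces to sheaves that extend to a compactification, which Etesse and Le Stum had treated with crystalline cohomology of level $m$ [E-LS]. It uses Tsuzuki's finite monodromy theorem, a full faithfulness theorem, Dieudonné theory and Galois descent. It then needs the finiteness of rigid cohomology to obtain (2).

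In §1 we compute the fixed points of Frobenius on one affinoid tube. An elementary estimate replaces functions near the boundary by bounded ones [prop (1.4)]. These can be reduced modulo a uniformizer, where Artin–Schreier theory applies [prop (1.5)]. The estimate extends a result of Kedlaya [Ked, prop 1.2.6] from fields to affinoid algebras. The passage through bounded Robba rings is familiar from the theory of $\phi$-modules [K-L], and the treatment of the boundary in characteristic $p$ follows Deligne [SGA 4½, Fonctions L mod $\ell^n$ et modulo $p$].

In §2 we deduce (2) in full generality, together with a distinguished triangle valid over every perfect field [thm (2.2)]. We use two classical observations: Frobenius contracts tubes (Dwork), and it is divisible by $p$ on forms of positive degree (compare [B-B-E] for constant coefficients). A translation of the generic Witt vector replaces the finiteness theorem. Apart from the foundations of the two cohomology theories, §§1–2 use only the acyclicity theorems of Tate and Kiehl and proper base change.

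Section 3 concerns (1) and is not needed for (2). With the definition of compact supports given in [Et 1], **assertion (1) is false**, already for the constant sheaf on $\mathbb A^1$ [prop (3.2)]. We prove it, under the same hypotheses on $X$, $\mathcal F$ and $E$, after replacing extension by zero with relative cohomology [thm (3.4)]. This correction does rely on [Tsu] and [E-LS], as the argument of [Et 1] does.

## 1. Frobenius on a closed tube

**1.0.** The field $k$ is perfect and contains $\mathbb F_q$. Let $\mathcal V$ be a complete discrete valuation ring with residue field $k$, uniformizer $\pi$ and fraction field $K$ of characteristic $0$. Let $\sigma$ be a lift to $\mathcal V$ of the $q$-th power map with $\sigma(\pi)=\pi$. Put $\Lambda=\mathcal V^\sigma$, so that $\Lambda/\pi=\mathbb F_q$. A subscript $K$ means that $\pi$ is inverted.

A two-term complex $[A\to A']$ sits in degrees $0$ and $1$. For a complex $C$ with an endomorphism $\phi$, put
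$$C^\phi=\mathrm{Cone}(1-\phi)[-1].$$
An equivariant morphism is a *$\phi$-equivalence* if it induces a quasi-isomorphism on $(-)^\phi$. This means that $1-\phi$ is bijective on the cohomology of its cone, which holds for instance when $\phi$ is nilpotent there.

Let $\mathcal F=(\mathcal F_n)_{n\ge1}$ be a lisse $\Lambda$-sheaf on $X$, with $\mathcal F_n$ locally free of finite rank over $\Lambda/\pi^n$. We recall its convergent $F$-isocrystal $E(\mathcal F)$ ([C], [E-LS, §5]). Let $\mathrm{Spf}\,B$ be a flat formal $\mathcal V$-scheme of finite type whose special fibre maps to $X$. The value of $E(\mathcal F)$ on it is $N_K$, where
$$N=\varprojlim_n\Gamma\big((\mathrm{Spec}\,B/\pi^n)_{\text{ét}},\ \mathcal F_n\otimes_\Lambda\mathcal O\big).\tag{1.0.1}$$
This is a finite projective $B$-module. Frobenius acts through the factor $\mathcal O$ and fixes the sections of $\mathcal F_n$.

**1.1.** A *chart* is a reduced closed subscheme $Y\subset\mathbb A^d_k$ together with an open subscheme $j:X\hookrightarrow Y$ of the form $\{t\ne0\}$, where $t$ is one of the coordinates. A morphism of charts is a coordinate projection that maps $Y'$ to $Y$ and for which $X'$ is the inverse image of $X$.

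Let $R=\mathcal V\langle x_1,\dots,x_d\rangle$, with the $\sigma$-linear endomorphism $\phi(x_i)=x_i^q$. Let $I$ be the kernel of $R\to\mathcal O(Y)$, and let $D$ be the $\pi$-adic completion of $R[I/\pi]\subset R_K$. The ring $D$ is noetherian and flat over $\mathcal V$, and $\phi$ acts on it. Its generic fibre is the closed tube
$$T_0=\{\,|f|\le|\pi|\ \text{ for all } f\in I\,\},$$
an affinoid subdomain of the polydisc. We give $D_K$ the norm with unit ball $D$, and put $D_n=D/\pi^n$.

**Lemma (1.1.1).** *The map $\mathcal O(Y)\to D_1$ is injective, and its image contains $\phi(D_1)$.*

*Proof.* A closed point of $Y$ lifts to a point of $R$ with values in an unramified extension of $\mathcal V$. This lift extends to $D$. An element of the kernel therefore vanishes at all closed points, so it is zero.

For $f\in I$ write $\phi(f)=f^q+\pi h$ with $h\in R$. Then $\phi(f/\pi)=\pi^{q-1}(f/\pi)^q+h\equiv h \pmod{\pi D}$. The elements $f/\pi$ generate $D_1$ as an $\mathcal O(Y)$-algebra, which gives the second assertion. $\square$

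**1.2.** Let $\widehat D$ be the $(\pi,t)$-adic completion of $D$. Let $B$ and $B'$ be the $\pi$-adic completions of $D[1/t]$ and $\widehat D[1/t]$. For $S=D$ or $\widehat D$ and $\lambda=|\pi|^{1/n}$, consider the rational localization
$$S_K\langle\lambda/t\rangle=\big(S\langle y\rangle/(t^ny-\pi)\big)_K,$$
where $S\langle y\rangle$ is completed $\pi$-adically. Put
$$B^\dagger=\varinjlim_{\lambda\to1}D_K\langle\lambda/t\rangle,\qquad
\mathcal R^b=\varinjlim_{\lambda\to1}\widehat D_K\langle\lambda/t\rangle,\qquad
\mathcal R=\varinjlim_{\lambda\to1}\mathcal O\big(T_0\cap\{\lambda\le|t|<1\}\big).$$
Elements of $\widehat D$ define bounded functions on $T_0\cap\{|t|<1\}$. We thus have $\phi$-equivariant morphisms of complexes of $B^\dagger$-modules
$$[B^\dagger\to\mathcal R]\longleftarrow[B^\dagger\to\mathcal R^b]\longrightarrow[B_K\to B'_K].\tag{1.2.1}$$

If another coordinate $t'$ defines $X$, then $(\pi,t)$ and $(\pi,t')$ have the same radical in $D$. The completions are then the same, and the two systems of localizations are cofinal in each other. So (1.2.1) does not depend on $t$ and is functorial in the chart.

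To compute with these rings we use Laurent series $\sum a_iu^i$ with $a_i\in D_K$, on which $\phi$ acts with $\phi(u)=u^q$. We need four spaces of such series:

- $P$: series supported in $i\le0$ with $a_i\to0$;
- $P^\dagger\subset P$: those with $|a_i|\le c\lambda^{|i|}$ for some $c$ and some $\lambda<1$;
- $Q$: series supported in $i>0$ with $|a_i|\lambda^i\to0$ for all $\lambda<1$;
- $Q^b\subset Q$: those with bounded coefficients.

**Lemma (1.2.2).** *The element $z=1-t/u$ is a non-zero-divisor in each of the rings*
$$P^\dagger,\quad P,\quad P^\dagger\oplus Q,\quad P^\dagger\oplus Q^b,\quad P\oplus Q^b.$$
*Substituting $t$ for $u$ identifies their quotients by $z$ with $B^\dagger$, $B_K$, $\mathcal R$, $\mathcal R^b$, $B'_K$ respectively.*

*Proof.* The first two identifications are the usual presentations of Laurent domains. For the third, $T_0\cap\{\lambda\le|t|<1\}$ is the divisor $u=t$ in the quasi-Stein space $T_0\times\{\lambda\le|u|<1\}$, and Kiehl's theorem applies. The last two are obtained by localizing the isomorphism $\widehat D=D[[u]]/(u-t)$.

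Suppose $z\sum a_iu^i=0$, that is, $a_i=ta_{i+1}$ for all $i$. Let $x\in T_0$. If $t(x)=0$, all $a_i(x)$ vanish. Otherwise $a_i(x)=a_0(x)t(x)^{-i}$. Then $a_0(x)=0$, by the condition at $i\to-\infty$ if $|t(x)|=1$, and by the condition at $i\to+\infty$ if $|t(x)|<1$. Since $T_0$ is reduced, all $a_i$ are zero. $\square$

**Lemma (1.3).** *Let $G=\sum_{s\ge0}G_su^{-s}$ be an $r\times r$ matrix over $P^\dagger$ such that all $G_s$ have entries in $D$. Then $1-G\phi$ is bijective on $(Q/Q^b)^r$.*

Here $Q/Q^b$ is the $P^\dagger$-module $(P^\dagger\oplus Q)/(P^\dagger\oplus Q^b)$.

*Proof.* For $v=\sum v_lu^l\in Q^r$ and $i>0$, the $i$-th coefficient of $G\phi(v)$ is
$$\sum_{i/q\le l<i}G_{ql-i}\,\phi(v_l)\ +\ \sum_{l\ge i}G_{ql-i}\,\phi(v_l).$$
Choose $c$ and $\lambda<1$ with $|G_s|\le c\lambda^s$. In the second sum $ql-i\ge l$, so this sum is bounded by $c\sup_l\lambda^l|v_l|$, independently of $i$. Modulo $(Q^b)^r$, the operator $G\phi$ therefore agrees with the operator $\theta$ given by the first sum.

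Now $(\theta v)_i$ depends only on the $v_l$ with $l<i$, and its norm is at most $\max_{l<i}|v_l|$. So for any sequence $w$ the equation $v-\theta v=w$ has a unique solution, found recursively, and $|v_i|\le\max_{l\le i}|w_l|$. Hence $1-\theta$ is bijective both on $Q^r$ and on $(Q^b)^r$. $\square$

**Proposition (1.4).** *Let $M$ be a finite projective $B^\dagger$-module with a semilinear endomorphism $\phi$. Let $N\subset M\otimes_{B^\dagger}B_K$ be a $\phi$-stable finite projective $B$-submodule with $N_K=M\otimes_{B^\dagger}B_K$. In*
$$[M\to M\otimes_{B^\dagger}\mathcal R]\longleftarrow[M\to M\otimes_{B^\dagger}\mathcal R^b]\longrightarrow[N\to N\otimes_BB']_K$$
*the left arrow is a $\phi$-equivalence and the right arrow is a quasi-isomorphism.*

*Proof.* By (1.2.2) and the snake lemma, the last two complexes of (1.2.1) both have as cohomology the kernel and cokernel of $z$ on
$$(P^\dagger\oplus Q^b)/P^\dagger=(P\oplus Q^b)/P.$$
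As $M$ is projective, this settles the right arrow.

For the left arrow we first reduce to a free module with an integral Frobenius matrix. Write $N$ as a direct summand of $B^r$. Since $B^\dagger$ is dense in $B_K$, we can approximate the inclusion and the projection by maps $\alpha:M\to(B^\dagger)^r$ and $\beta:(B^\dagger)^r\to M$ that respect the lattices and satisfy $\beta\alpha\equiv1\pmod\pi$ on $N$.

The determinant of $\beta\alpha$ has no zero on $|t|=1$. By the maximum principle, applied to $t$ on its zero locus, it has none on $|t|\ge\lambda$ for $\lambda$ close to $1$. Thus $\beta\alpha$ is an automorphism of both $M$ and $N$. Replacing $\beta$ by $(\beta\alpha)^{-1}\beta$ makes $(M,\phi)$ a direct summand of $((B^\dagger)^r,\alpha\phi\beta)$. We may therefore assume that $M=(B^\dagger)^r$ and that the entries of its Frobenius matrix map into $B$.

Such an entry lifts to a series in $P^\dagger$ with coefficients in $D$. Indeed, any lift is the sum of such a series and a polynomial in $1/u$. Since $D[1/t]_K/D[1/t]=B_K/B$, the value of that polynomial at $u=t$ lies in $D[1/t]$, so we can replace it by a polynomial over $D$. Let $G$ be the lifted matrix.

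By (1.2.2), the cone of the left arrow is, up to shift, quasi-isomorphic to
$$(Q/Q^b)^r\xrightarrow{\ z\ }(Q/Q^b)^r.$$
We have $\phi(z)=zw$ with $w=\sum_{s=0}^{q-1}(t/u)^s$. So Frobenius acts by $G\phi$ on the target and by $wG\phi$ on the source. Lemma (1.3) applies to both. $\square$

**Proposition (1.5).** *Let $\mathcal F$ be a lisse $\Lambda$-sheaf on $X$, and let $N$ be the $B$-module (1.0.1). There is a quasi-isomorphism, functorial in the chart,*
$$R\varprojlim_nR\Gamma(Y_{\text{ét}},j_!\mathcal F_n)\xrightarrow{\ \sim\ }[N\to N\otimes_BB']^\phi .$$

*Proof.* For $U$ affine and étale over $Y$, let $D_n(U)$ be the étale $D_n$-algebra lifting $D_1\otimes_{\mathcal O(Y)}\mathcal O(U)$, and let $\widehat D_n(U)$ be its $t$-adic completion. The endomorphism $\phi$ extends uniquely to $D_n(U)$ so as to induce the $q$-th power on $\mathcal O(U)$. Put
$$\mathcal K_n(U)=[\,N\otimes_DD_n(U)\to N\otimes_D\widehat D_n(U)\,].$$

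Both terms are étale sheaves without higher cohomology on affines. Indeed, the augmented Čech complex of an affine étale cover is exact for $D_n(-)$ and for each $D_n(-)/t^a$, by descent. Exactness passes to the limit over $a$, because the transition maps are surjective. It is preserved by tensoring with the flat $D_n$-module $N/\pi^n$. Consequently
$$R\varprojlim_nR\Gamma(Y_{\text{ét}},\mathcal K_n)=[N\to N\otimes_BB'].$$

Over $X$ the second term of $\mathcal K_n$ vanishes, and $\mathcal F_n$ maps to the $\phi$-invariants of the first. Adjunction gives morphisms of complexes of sheaves
$$\iota_n:j_!\mathcal F_n\to\mathcal K_n^\phi,$$
compatible with $n$ and with morphisms of charts. It suffices to show that they are quasi-isomorphisms. All terms are flat over $\Lambda/\pi^n$, so we may take $n=1$.

By (1.1.1), $N/\pi$ contains $\Gamma(X,\mathcal F_1\otimes\mathcal O_X)$. Choose a finite $\mathcal O(Y)$-submodule $L_0$ of the latter that generates it after inverting $t$. Then $\phi(L_0)\subset t^{-a}L_0$ for some $a\ge0$. After replacing $L_0$ by $t^{a+1}L_0$ we have $\phi(L_0)\subset tL_0$. Put $L=D_1L_0\subset N/\pi$. Using (1.1.1) again, we get
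$$L[1/t]=N/\pi,\qquad \phi(L)\subset tL_0 .$$

Let $\mathcal L_0\subset\mathcal L$ be the associated quasi-coherent sheaves on $Y_{\text{ét}}$, and let $\widehat{\mathcal L}=\varprojlim_a\mathcal L/t^a$. The morphisms
$$\mathcal K_1\longleftarrow[\mathcal L\to\widehat{\mathcal L}]\longrightarrow\mathcal L\longleftarrow\mathcal L_0$$
are compatible with the maps from $j_!\mathcal F_1$, and each is a $\phi$-equivalence:

- the first is a quasi-isomorphism, since $\mathcal L[1/t]/\mathcal L=\widehat{\mathcal L}[1/t]/\widehat{\mathcal L}$;
- for the second, $\sum_a\phi^a$ converges $t$-adically and inverts $1-\phi$ on $\widehat{\mathcal L}$;
- for the third, $\phi$ is zero on $\mathcal L/\mathcal L_0$.

It remains to prove the exactness of
$$0\to j_!\mathcal F_1\to\mathcal L_0\xrightarrow{1-\phi}\mathcal L_0\to0 .$$
Over $X$ this is locally a sum of Artin–Schreier sequences.

At a geometric point of $Y\setminus X$, the stalk of $\mathcal L_0$ is a finite module over a noetherian henselian local ring whose maximal ideal contains $t$. A fixed vector is divisible by every power of $t$, so it is zero. For surjectivity, choose generators of the stalk and express $\phi$ on them by a matrix $tA$. We must solve $v-tAv^{(q)}=w$, where $v^{(q)}$ is the vector of $q$-th powers. This system has the identity as Jacobian and has the solution $v=w$ modulo $t$. Hensel's lemma gives a solution. $\square$

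## 2. Comparison of étale and rigid cohomology

**2.1.** Now let $X$ be any separated $k$-scheme of finite type, and let $E$ be an overconvergent $F$-isocrystal on $X/K$. Neither cohomology theory sees nilpotents, so we take $X$ reduced.

Choose a reduced compactification $j:X\hookrightarrow\overline X$ with $X$ dense. After blowing up the boundary, there is a finite affine open cover $(Y_i)$ of $\overline X$ such that $X\cap Y_i=\{t_i\ne0\}$ for some function $t_i$. Embed $Y_i$ in an affine space with $t_i$ as a coordinate. For each nonempty set $J$ of indices, embed $Y_J=\bigcap_{i\in J}Y_i$ in the product of the corresponding spaces. This gives a finite diagram of charts.

By Berthelot's definition ([B, §3]; see also [LS, chapters 5 and 6]), $R\Gamma_{\mathrm{rig},c}(X/K,E)$ is the total Čech complex of the complexes
$$C_J=\mathrm{Cone}\Big(R\Gamma(V,E\otimes\Omega^\bullet)\to R\Gamma\big(V\cap\,]Y_J\setminus X[\,,E\otimes\Omega^\bullet\big)\Big)[-1].\tag{2.1.1}$$
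Here $V$ is a sufficiently small strict neighbourhood of $]X\cap Y_J[$ in $]Y_J[$, and we use functorial resolutions. Shrinking $V$ induces a quasi-isomorphism. We pass to the direct limit over $V$, so that the lifts $x_i\mapsto x_i^q$ and the Frobenius structure of $E$ define $\phi$ on the whole diagram $(C_J)$.

On the étale side put
$$R\Gamma_{\text{ét},c}(X,\mathcal F_{\mathbb Q})=\big(R\varprojlim_nR\Gamma(\overline X_{\text{ét}},j_!\mathcal F_n)\big)\otimes\mathbb Q.$$
For $k$ algebraically closed the groups $H^i_{\text{ét},c}(X,\mathcal F_n)$ are finite. The cohomology of this complex is then the usual $(\varprojlim_nH^i_{\text{ét},c}(X,\mathcal F_n))\otimes\mathbb Q$.

**Theorem (2.2).** *Let $k$ be perfect, let $X$ be separated of finite type over $k$, and let $\mathcal F$ be a lisse $\Lambda$-sheaf on $X$. Let $E$ be an overconvergent $F$-isocrystal whose underlying convergent $F$-isocrystal is $E(\mathcal F)$.*

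*(a) There is a canonical distinguished triangle*
$$R\Gamma_{\text{ét},c}(X,\mathcal F_{\mathbb Q})\to R\Gamma_{\mathrm{rig},c}(X/K,E)\xrightarrow{1-\phi}R\Gamma_{\mathrm{rig},c}(X/K,E)\xrightarrow{+1}.$$

*(b) If $k$ is algebraically closed, then for every $i$ the following sequence is exact:*
$$0\to H^i_{\text{ét},c}(X,\mathcal F_{\mathbb Q})\to H^i_{\mathrm{rig},c}(X/K,E)\xrightarrow{1-\phi}H^i_{\mathrm{rig},c}(X/K,E)\to0.$$

*Proof of (a).* We fix a chart and drop the index $J$.

*Passage to the closed tube.* The tube $]Y[$ is the increasing admissible union of the affinoids
$$T_a=\{\,|f|^{q^a}\le|\pi|\ \text{ for all } f\in I\,\},\qquad a\ge0.$$
Hence $C=R\varprojlim_aC(a)$, where $C(a)$ is defined as in (2.1.1) with $V\cap T_a$ in place of $V$.

Since $\phi(f)\equiv f^q\pmod\pi$, Frobenius maps $T_{a+1}$ into $T_a$. It therefore gives a morphism $C(a)\to C(a+1)$ whose composites with the restriction $C(a+1)\to C(a)$, in both orders, are $\phi$. So $\phi$ kills the kernel and the cokernel of restriction on cohomology, and restriction is a $\phi$-equivalence. As $(-)^\phi$ commutes with $R\varprojlim$, the morphism $C\to C(0)$ is a $\phi$-equivalence.

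*Removal of the differential forms.* The affinoids $T_0\cap\{|t|\ge\lambda\}$ are cofinal among the $V\cap T_0$. Let $M$ be the direct limit of the sections of $E$ on them. It is a finite projective $B^\dagger$-module, because a coherent module with connection is locally free. By hypothesis $M\otimes B_K=N_K$, compatibly with $\phi$, where $N$ is given by (1.0.1).

The spaces $T_0\cap\{\lambda\le|t|<1\}$ are quasi-Stein. By the theorems of Tate and Kiehl, the filtration of $C(0)$ by the degree of forms has graded pieces
$$[M^i\to M^i\otimes\mathcal R][-i],\qquad M^i=M\otimes_R\Omega^i_R,$$
where $\Omega^1_R$ is free on the $dx_l$.

We have $\phi(dx_l)=qx_l^{q-1}dx_l$. So for $i>0$ Frobenius is divisible by $\pi$ on the lattice $N^i=N\otimes_R\Omega_R^i$. Then $1-\phi$ is bijective on the $\pi$-adically complete modules $N^i$ and $N^i\otimes B'$. By (1.4), the complex $[M^i\to M^i\otimes\mathcal R]^\phi$ is acyclic. Thus the projection $C(0)\to[M\to M\otimes\mathcal R]$ is a $\phi$-equivalence.

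*Gluing.* Applying (1.4) to $M$, and then (1.5), we obtain quasi-isomorphisms
$$C^\phi\to[M\to M\otimes\mathcal R]^\phi\leftarrow[M\to M\otimes\mathcal R^b]^\phi\to[N\to N\otimes B']_K^\phi\leftarrow\big(R\varprojlim_nR\Gamma(Y_{\text{ét}},j_!\mathcal F_n)\big)\otimes\mathbb Q .$$
They all come from morphisms of complexes of modules or sheaves that commute with morphisms of charts. They are therefore quasi-isomorphisms of diagrams indexed by $J$. Taking the finite total Čech complexes gives
$$R\Gamma_{\mathrm{rig},c}(X/K,E)^\phi\simeq R\Gamma_{\text{ét},c}(X,\mathcal F_{\mathbb Q}).$$

Any two choices in 2.1 are dominated by a third: take the closure of $X$ in the product of the two compactifications, with the product charts. So the isomorphism does not depend on the choices. Every step is also functorial for extensions of the perfect field $k$, including automorphisms of such an extension over $k$.

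*Proof of (b).* We must show that the connecting maps
$$\delta:H^i_{\mathrm{rig},c}(X/K,E)\to H^{i+1}_{\text{ét},c}(X,\mathcal F_{\mathbb Q})$$
vanish.

Let $k'$ be an algebraic closure of the field of rational functions $k(c_0,c_1,\dots)$, and let $c=(c_0,c_1,\dots)\in W(k')$. Translation by $1$ is an automorphism of the scheme of Witt vectors $\mathrm{Spec}\,k[c_0,c_1,\dots]$. It extends to a $k$-automorphism $g$ of $k'$, which satisfies
$$g(c)=c+1\quad\text{in }W(k').$$

Extend scalars to $k'$ and to $\mathcal V\otimes_{W(k)}W(k')$, and let $\delta'$ be the connecting map for $X_{k'}$. It is additive and commutes with $g$. By proper base change, the map
$$H^{i+1}_{\text{ét},c}(X,\mathcal F_{\mathbb Q})\to H^{i+1}_{\text{ét},c}(X_{k'},\mathcal F_{\mathbb Q})$$
is bijective. In particular $g$ acts trivially on its target.

Let $\xi\in H^i_{\mathrm{rig},c}(X/K,E)$, and let $\xi'$ be its image over $k'$. The action of $g$ on rigid cohomology is semilinear and fixes $\xi'$. Hence
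$$\delta'(c\,\xi')=g\,\delta'(c\,\xi')=\delta'\big((c+1)\xi'\big)=\delta'(c\,\xi')+\delta'(\xi').$$
So $\delta'(\xi')=0$, and therefore $\delta(\xi)=0$. $\square$

## 3. Comparison with syntomic cohomology

**3.0.** Let $\mathcal O_n^{m\text{-cris}}$ be the syntomic sheaf whose sections over $U$ are the global functions on the crystalline site of level $m$ of $U$ over $\mathcal V/\pi^n$ [E-LS, §1]. The definitions of [Et 1] are
$$E_n^{m\text{-cris}}=\mathcal F_n\otimes_\Lambda\mathcal O_n^{m\text{-cris}},\qquad R\Gamma_{\mathrm{synt},c}(X,-)=R\Gamma(\overline X_{\mathrm{synt}},j_!-),$$
where $j_!$ is the left adjoint of $j^*$.

The proof of (1) given there rests on the sequence $0\to j_!j^*\mathcal G\to\mathcal G\to i_*i^*\mathcal G\to0$, where $i$ is the inclusion of the boundary [Et 1, thm (1.5)]. On the syntomic site this sequence is not exact for $\mathcal G=\mathbb G_a$. A local equation of the boundary restricts to zero on the boundary, but it is not zero near it. We first show that (1) itself fails.

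**Lemma (3.1).** *Let $j:\mathbb A^1\hookrightarrow\mathbb P^1$, and let $\varepsilon$ denote the projection from the syntomic site (big or small) to the small étale site. For every abelian syntomic sheaf $\mathcal G$ on $\mathbb A^1$ we have $R\varepsilon_*j_!\mathcal G=j_!R\varepsilon_*\mathcal G$.*

*Proof.* Let $U$ be quasi-finite and syntomic over $\mathbb P^1$, and let $y$ be a geometric point of $U$ above $\infty$. Let $h^i(U,y)$ be the direct limit of the groups $H^i_{\mathrm{synt}}(-,j_!\mathcal G)$ over the étale neighbourhoods of $y$. It suffices to show that all $h^i(U,y)$ vanish. For $i=0$ this follows from the definition of $j_!$, since syntomic morphisms are open. We proceed by induction on $i$.

A class of degree $i>0$ dies on a syntomic cover. Cutting by a regular sequence in the fibre makes this cover quasi-finite at a point above $y$. After étale localization at $y$, the class thus dies on a finite syntomic cover $U'\to U$ [EGA IV, 17.16.2 and 18.12.1].

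Let $U'_a$ be the $(a+1)$-fold fibre power of $U'$ over $U$. These schemes are finite over $U$, so in the limit the Čech spectral sequence reads
$$E_1^{a,b}=\bigoplus_{y'\mapsto y}h^b(U'_a,y')\ \Longrightarrow\ h^{a+b}(U,y).$$
The rows $b<i$ vanish by induction. Hence $h^i(U,y)$ injects into $E_1^{0,i}$, where our class is zero. $\square$

**Proposition (3.2).** *Take $k=\mathbb F_p$, $\mathcal V=\mathbb Z_p$, $X=\mathbb A^1$ and $\mathcal F=\mathbb Z_p$. With the definitions of 3.0, the right-hand side of (1) has infinite-dimensional $H^2$. Since $H^2_{\mathrm{rig},c}(\mathbb A^1/\mathbb Q_p)$ has dimension one, (1) fails.*

*Proof.* Put
$$S_m=\big(R\varprojlim_nR\Gamma(\mathbb P^1_{\mathrm{synt}},j_!\mathcal O_n^{m\text{-cris}})\big)\otimes\mathbb Q.$$
We construct infinitely many independent classes in $H^2(S_0)$ and lift them to all levels.

*Level $0$.* The sheaf $\mathcal O_n^{0\text{-cris}}$ computes crystalline cohomology [F-M, II.1.3], so $R\varepsilon_*\mathcal O_n^{0\text{-cris}}$ is the de Rham complex of $\mathbb P^1_{\mathbb Z/p^n}$. Let $t$ be the coordinate at infinity, with $\phi(t)=t^p$. Let $A_n$ be the henselization of $(\mathbb Z/p^n)[t]$ at $(p,t)$, and put $A=\varprojlim A_n\subset\mathbb Z_p[[t]]$.

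By (3.1) and the étale localization sequence there is a distinguished triangle
$$S_0\to R\Gamma_{\mathrm{cris}}(\mathbb P^1/\mathbb Z_p)\otimes\mathbb Q\to[A\xrightarrow{d}A\,dt]\otimes\mathbb Q\xrightarrow{+1}.$$
As $H^1_{\mathrm{cris}}(\mathbb P^1)=0$, the space $(A\,dt/dA)\otimes\mathbb Q$ injects $\phi$-equivariantly into $H^2(S_0)$.

For each prime $\ell\ne p$ consider
$$\omega_\ell=d\log(1-t^\ell)=-\ell\sum_{s\ge1}t^{\ell s}\,\frac{dt}{t}.$$
In a finite sum $\sum b_\ell\omega_\ell$, the coefficient of $t^{\ell p^a}dt/t$ is $-\ell b_\ell$ for every $a$. In the differential of an element of $\mathbb Z_p[[t]]\otimes\mathbb Q$, this coefficient tends to $0$ as $a\to\infty$. So the classes of the $\omega_\ell$ are linearly independent.

These classes satisfy $\phi(\omega_\ell)=p\,\omega_\ell$. Indeed $(1-t^{p\ell})/(1-t^\ell)^p$ lies in $1+pA$, so it has a logarithm in $A$.

*Higher levels.* Let $U\hookrightarrow T$ be a thickening of level $m$, with divided power ideal $\mathcal J$. Let $T'\subset T$ be defined by $\mathcal J+p\mathcal O_T$. Then $T'\hookrightarrow T$ is an ordinary divided power thickening, and the $m$-th power of the Frobenius of $T'$ factors through $U$.

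Evaluating crystalline functions by means of this map $T'\to U$ defines $\Phi_m:\mathcal O_n^{0\text{-cris}}\to\mathcal O_n^{m\text{-cris}}$, with $\Phi_0=\mathrm{id}$. If $\rho$ denotes the transition from level $m+1$ to level $m$, then $\rho\,\Phi_{m+1}=\Phi_m\phi$ by construction.

It follows that $(p^{-m}\Phi_m\omega_\ell)_m$ is an element of $\varprojlim_mH^2(S_m)$ lifting $\omega_\ell$. This limit is therefore infinite-dimensional, and it is a quotient of $H^2(R\varprojlim_mS_m)$. $\square$

**3.3.** The support condition should ask sections to restrict to zero on the boundary. For this the coefficients must extend to the boundary, which they do on a cover.

Keep the hypotheses of (2.2). An *extension datum* consists of a proper morphism $f:X_0\to X$ with $X_0$ reduced, a compactification $\overline Y$ of $X_0$, and a lisse sheaf $\overline{\mathcal F}$ on $\overline Y$ extending $f^*\mathcal F$, subject to two conditions:

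- (i) the resulting isomorphism $E(\overline{\mathcal F})|_{X_0}\simeq f^*E$ is overconvergent;
- (ii) every point of $X$ has a preimage with finite separable residue extension.

**Lemma (3.3.1).** *Extension data exist.*

*Proof.* Each reduced irreducible component of $X$ has a generically étale alteration which is smooth [dJ, thm 4.1]. After a further such alteration, an overconvergent unit-root $F$-isocrystal is the restriction of a unit-root $F$-isocrystal on a smooth projective compactification [Tsu, thm 1.3.1].

On a smooth scheme, $E(-)$ is an equivalence from lisse sheaves up to isogeny to convergent unit-root $F$-isocrystals [C, thm 2.1]. So the representation attached to the pullback of $\mathcal F$ factors through the fundamental group of this compactification. This gives (i), and (ii) over a dense open subset of $X$. By noetherian induction we add a datum for the closed complement. $\square$

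Fix an extension datum. Let $X_a$ be the reduced $(a+1)$-fold fibre power of $X_0$ over $X$, and let $\overline X_a$ be the normalization of $\overline Y^{\,a+1}$ in $X_a$. These form a simplicial proper scheme in which $X_\bullet$ is a dense open subscheme. The transition maps of $X_\bullet$ are proper, so the reduced boundaries form a simplicial closed subscheme $Z_\bullet$.

On $\overline X_a$, the $a+1$ pullbacks of $\overline{\mathcal F}_n$ are identified over $X_a$. Their schemes of isomorphisms are finite over $\overline X_a$, and $\overline X_a$ is integrally closed in $X_a$. So the identifications extend uniquely, and we obtain a lisse sheaf $\overline{\mathcal F}$ on $\overline X_\bullet$. We define
$$R\Gamma^{\mathrm{rel}}_{\mathrm{synt},c}(X,E_n^{m\text{-cris}})=\mathrm{Cone}\Big(R\Gamma_{\mathrm{synt}}(\overline X_\bullet,\overline{\mathcal F}_n\otimes\mathcal O_n^{m\text{-cris}})\to R\Gamma_{\mathrm{synt}}(Z_\bullet,\overline{\mathcal F}_n\otimes\mathcal O_n^{m\text{-cris}})\Big)[-1].$$
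When one can take $X_0=X$, this is the cohomology of a compactification relative to its boundary. We do not claim that it is independent of the datum for fixed $m$ and $n$. The next theorem shows that its limit is.

**Theorem (3.4).** *Under the hypotheses of (2.2), for every extension datum there is a canonical isomorphism*
$$R\Gamma_{\mathrm{rig},c}(X/K,E)\simeq R\varprojlim_m\Big[\big(R\varprojlim_nR\Gamma^{\mathrm{rel}}_{\mathrm{synt},c}(X,E_n^{m\text{-cris}})\big)\otimes\mathbb Q\Big].$$

*Proof.* For a proper $k$-scheme $Y$ and a lisse sheaf $\mathcal G$ on $Y$ no support condition arises, and [E-LS, prop 3.11] gives a functorial isomorphism
$$R\Gamma_{\mathrm{rig}}(Y/K,E(\mathcal G))\simeq R\varprojlim_m\Big[\big(R\varprojlim_nR\Gamma_{\mathrm{synt}}(Y,\mathcal G_n\otimes\mathcal O_n^{m\text{-cris}})\big)\otimes\mathbb Q\Big].$$
We apply it to $\overline X_\bullet$ and $Z_\bullet$, computing as usual with simplicial systems of embeddings (see [C-T]).

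Totalization commutes with $R\varprojlim$. It also commutes with $\otimes\mathbb Q$, since all complexes lie in degrees $\ge0$. By the localization triangle of rigid cohomology, the right-hand side of the theorem is therefore $\mathrm{Tot}\,R\Gamma_{\mathrm{rig},c}(X_\bullet/K,E(\overline{\mathcal F}))$.

Condition (i) identifies $E(\overline{\mathcal F})|_{X_a}$ with the pullback of $E$. These identifications are compatible with the simplicial structure, because they are so in the convergent category and the forgetful functor is faithful. It remains to show that
$$R\Gamma_{\mathrm{rig},c}(X/K,E)\to\mathrm{Tot}\,R\Gamma_{\mathrm{rig},c}(X_\bullet/K,E)\tag{3.4.1}$$
is a quasi-isomorphism for every proper $f$ satisfying (ii).

For a finite étale Galois cover $S'\to S$ with group $\Delta$ we have
$$H^i_{\mathrm{rig},c}(S/K,E)=H^i_{\mathrm{rig},c}(S'/K,E)^\Delta .$$
This is [Et 2, thm (4.2)] for $S$ smooth and affine, and it follows in general by localization.

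Both sides of (3.4.1) have localization triangles. By noetherian induction and (ii), we may thus assume that $f$ acquires a section over a finite étale Galois cover $X'\to X$, with group $\Delta$. The section contracts the complex
$$0\to H^i_{\mathrm{rig},c}(X',E)\to H^i_{\mathrm{rig},c}(X_0\times_XX',E)\to H^i_{\mathrm{rig},c}(X_1\times_XX',E)\to\cdots,$$
which is therefore exact. Taking $\Delta$-invariants is exact in characteristic $0$, so the corresponding complex over $X$ is exact too. The spectral sequence of the totalization then shows that (3.4.1) is a quasi-isomorphism. $\square$

**Remark (3.5).** The classes $\omega_\ell$ of (3.2) have Frobenius eigenvalue $p$, so $1-\phi$ is invertible on their span. Their primitives $\log(1-t^\ell)$ converge on the open unit disc but are unbounded there. The failure of (1) in this example thus comes from the difference between bounded and unbounded functions near the boundary. By (1.3), that difference disappears on taking $(-)^\phi$.
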